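\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,parskip,booktabs,array}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Nonuniform Buy-at-Bulk Network Design:\\ A Short Proof of the Approximation and Integrality Gap Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of nonuniform buy-at-bulk network design consists of an undirected graph and $h$ terminal pairs with positive demands. Each edge and node has a buying price, charged once if it is used, and an unrelated length, charged for every unit of demand that crosses it. Gholami and Hajiaghayi recently showed that the natural flow LP for this problem can be rounded deterministically with loss $O(\log^2h/(\log\log h)^2)$.

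We give a short, self-contained proof of their theorem. We buy one greedy hitting set, read off from the LP paths a chain of terminals for each pair, and run the greedy spanner algorithm once on all the chains. The proof retains the full statement: node and edge costs, arbitrary demands, deterministic polynomial time, and separate bounds on buying and rental. It needs no recursion, no changing metric, no derandomization, and no special treatment of zero budgets.
\end{abstract}

\section{Introduction}

A network operator pays for a link twice: once to install it, and again for each unit of traffic sent across it. The first charge rewards routes that share links, and the second rewards routes that are short. Buy-at-bulk network design is the problem of minimizing their sum.

In the nonuniform multicommodity version, we have an undirected graph $G=(V,E)$ and $h$ requests $(s_i,t_i)$ with rational demands $\delta_i>0$. Every vertex and edge has a \emph{price} $b\ge0$ and a \emph{length} $\ell\ge0$, with no relation between the two. The task is to select $s_i$--$t_i$ paths $P_i$ minimizing
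\begin{align*}
 \underbrace{b(P_1\cup\dots\cup P_h)}_{\text{buying}}
 +\underbrace{\sum_{i=1}^h\delta_i\,\ell(P_i)}_{\text{rental}}.
\end{align*}

The first nontrivial ratio, which was subpolynomial, is due to Charikar and Karagiozova~\cite{CK05}. Junction trees led to the ratio $O(\log^4h)$ of Chekuri, Hajiaghayi, Kortsarz, and Salavatipour~\cite{CHKS10}, and to the ratio $O(\log^3|V|)$ of Kortsarz and Nutov~\cite{KN11} for polynomially bounded demands. These bounds are relative to the integral optimum. Chekuri and Jain~\cite{CJ24} obtained a polylogarithmic integrality gap for edge costs through hop-constrained oblivious routing. Gholami and Hajiaghayi~\cite{GH26} then proved the bound $O(\log^2h/(\log\log h)^2)$ relative to the natural LP, with no restriction on the instance.

As for lower bounds, node prices encode set cover~\cite{KR95}, so the integrality gap is $\Omega(\log h)$. For edge costs alone, a second theorem of~\cite{GH26} gives the gap $\Omega(\log h/\log\log h)$. This paper concerns only the upper bound.

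\subsection{Main results}

We give a new proof of the main theorem of~\cite{GH26}.

\begin{theorem}[Gholami and Hajiaghayi]\label{thm:main}
Consider undirected nonuniform buy-at-bulk network design with $h\ge3$ requests, positive rational demands, and prices and lengths on edges, nodes, or both. A deterministic polynomial-time algorithm finds a routing whose cost is
\begin{align*}
 O\!\left(\frac{\log^2h}{(\log\log h)^2}\right)
\end{align*}
times the optimum of the natural affine LP. Thus this quantity bounds both the approximation ratio and the integrality gap. For $h\le2$ the factor is constant.
\end{theorem}

As in~\cite{GH26}, any feasible LP solution can be rounded, and buying and rental are each bounded by the stated factor times their own fractional value (Theorem~\ref{thm:optimized}). In particular, a budget that is zero in the LP stays zero. The only outside results we use are polynomial-time linear programming and flow decomposition. Table~\ref{tab:comparison} lists what replaces each part of the earlier proof.

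\begin{table}[ht]
\centering\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{3.4cm}>{\raggedright\arraybackslash}p{6.7cm}>{\raggedright\arraybackslash}p{4.9cm}@{}}
\toprule
Task & Proof in~\cite{GH26} & This paper\\
\midrule
Defining nearness & Mixed price--length metric that changes with each purchase & Fixed prefixes of LP paths\\
Handling node prices & Truncated tolls, covered many times by sampling and derandomized with a pessimistic estimator & One greedy hitting set\\
Routing a request & Recursive attachment with an invariant and an early-completion test & One explicit chain\\
Bounding purchases & An auxiliary graph for each scale & One auxiliary graph\\
Zero budgets & Separate preprocessing & No special case\\
\bottomrule
\end{tabular}
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab:comparison}
\end{table}

The arXiv record of~\cite{GH26} is also listed with the subtitle \emph{Tight Approximation and LP Integrality Gap}, which suggests a revision with a sharper ratio. We have seen only the version named in the bibliography. Our comparisons refer to that version, and we claim no improvement in the ratio.

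\subsection{Related work}

\paragraph{The earlier proof.}
Our argument keeps the outline of~\cite{GH26}. From that paper we take the ordering of requests by fractional length, the geometric price scales, the use of terminals as shared centers, the advance purchase of a set of nodes, and the girth bound on purchased connections. The idea of widening the scales to gain the $\log\log h$ factors is also theirs. Our contribution is to make the centers independent of the connections bought, to show that a plain hitting set suffices for node prices, and to charge all scales in a single graph.

\paragraph{Ball packing and greedy spanners.}
Charging connections to disjoint balls is standard in online Steiner forest~\cite{AAB04,BC97}. Awerbuch, Azar, and Bartal~\cite{AAB04} combine it with a girth argument, as do Gupta, Ravi, Talwar, and Umboh~\cite{GRTU17} for online spanners and uniform buy-at-bulk. Our rule for keeping a connection is the greedy spanner of Alth\"ofer, Das, Dobkin, Joseph, and Soares~\cite{ADDJS93}, analyzed by the usual Moore count.

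\paragraph{Filtering and covering.}
Discarding long LP paths is the filtering of Lin and Vitter~\cite{LV92}. Choosing disjoint neighborhoods in order of fractional length follows the facility-location rounding of Shmoys, Tardos, and Aardal~\cite{STA97}. Expensive nodes on the boundaries of balls are treated as a covering problem in online node-weighted Steiner forest~\cite{HLP13,BEV24}, where Borst, Eli\'a\v{s}, and Venzin~\cite{BEV24} use one covering instance for all scales. The analysis of the greedy hitting set is the classical one~\cite{Chv79}.

\subsection{Technical overview}

Let $B$ be the fractional buying cost. We use $K\approx\log_\lambda h$ price scales $\tau_j=\lambda^jB/h$. The \emph{ball} of a terminal at scale $\tau_j$ contains the vertices that its short LP paths reach before spending more than $\tau_j$. If all these paths cost more than $\tau_j$, there are two possibilities. Either the vertices of the ball with price at most $\tau_j$ account for $\tau_j/4$ of the fractional buying cost, or the more expensive ones have total opening at least $1/4$. One greedy hitting set $S$, of price $O(\log h)B$, contains an expensive vertex from every ball of the second kind.

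At each scale we choose a maximal family of balls that share no cheap vertex and no vertex of $S$. Each chosen ball gives its terminal weight $\tau_j$. The total weight is $O(\log h)B$. Balls of the first kind contribute $O(B)$ per scale. A vertex $v\in S$ is responsible for at most one ball of the second kind per scale, and only at scales below $b_v$, so it contributes at most $2b_v$ in all. The logarithmic loss of set cover is therefore paid only once.

A request now climbs from $s_i$ through one chosen terminal per scale, crosses over, and descends to $t_i$ (Figure~\ref{fig:chain}). Each of the $O(K)$ links of this chain is short, and its price is $O(\lambda)$ times the weight of either end. We buy a link only if it cannot be bypassed by fewer than $2K$ links bought earlier. The bought links form a graph of high girth, so they can be distributed among their ends with at most $\lambda$ per terminal. This gives buying factor $O(\lambda^2\log h)$ and rental factor $O(K^2)$, and $\lambda\approx\log^{1/3}h$ proves the theorem.

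\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,
 term/.style={circle,fill,inner sep=2pt},
 hub/.style={circle,draw,thick,fill=white,inner sep=2.4pt}]
\node[term,label=below:$s_i$] (s) at (2,0) {};
\node[term,label=below:$t_i$] (t) at (7,0) {};
\node[hub] (a1) at (0.5,0.9) {};
\node[hub] (a2) at (1.6,1.8) {};
\node[hub] (b1) at (8.5,0.9) {};
\node[hub] (b2) at (7.4,1.8) {};
\draw[very thick,blue!70!black] (s)--(a1)--(a2)--(b2)--(b1)--(t);
\draw[dashed] (s) to[bend left=30] (a1);
\draw[dashed] (t) to[bend right=30] (b1);
\draw[dashed] (s)--(a2);
\draw[dashed] (t)--(b2);
\draw[dashed] (s)--node[below] {$P_i^*$} (t);
\node at (-1,0) {level $0$};
\node at (-1,0.9) {level $1$};
\node at (-1,1.8) {level $2$};
\end{tikzpicture}
\caption{The chain of a request of height two. Each solid link is realized in $G$ by the dashed walks. Only the top link uses the LP path $P_i^*$.}
\label{fig:chain}
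\end{figure}

\paragraph{Organization.}
Section~\ref{sec:model} states the LP, and Section~\ref{sec:algorithm} presents the algorithm. Section~\ref{sec:weight} bounds the total weight. Section~\ref{sec:bounds} bounds buying and rental, and Section~\ref{sec:parameters} fixes $\lambda$ and proves Theorem~\ref{thm:main}.

\section{Model and relaxation}\label{sec:model}

All input numbers are rationals written in binary, $h\ge1$, and each pair $(s_i,t_i)$ is connected in $G$. The vertices $s_i,t_i$ are the \emph{terminals}; they need not be distinct.

Subdivide every edge with a new vertex that takes over its price, its length, and its LP variable. This gives a bijection on paths between original vertices and changes neither the integral nor the fractional costs. We may therefore assume that only vertices have prices and lengths. For $X\subseteq V$, write $b(X)$, $\ell(X)$, and $x(X)$ for the corresponding sums over $X$. In such sums a walk stands for its set of vertices, so price and length are subadditive under concatenation. For $F\subseteq V$, let $d_F(u,v)$ be the least length of a $u$--$v$ path with all its vertices in $F$.

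\begin{definition}[Natural affine LP]
With $\mathcal P_i$ the set of simple $s_i$--$t_i$ paths, the relaxation has variables $x_v\in[0,1]$ and $f_{iP}\ge0$ and constraints
\begin{align*}
 \sum_{P\in\mathcal P_i}f_{iP}=1,\qquad
 f_i(v):=\sum_{P\in\mathcal P_i:\,v\in P}f_{iP}\le x_v
 \qquad(1\le i\le h,\ v\in V).
\end{align*}
It minimizes $B+R$, where
\begin{align*}
 B=\sum_vb_vx_v,\qquad
 \ell(f_i)=\sum_{P\in\mathcal P_i}f_{iP}\,\ell(P),\qquad
 R=\sum_i\delta_i\,\ell(f_i).
\end{align*}
\end{definition}

Every routing gives a feasible solution of the same cost. The LP is solved in the usual way. Use arc flows $g_i\ge0$ on both orientations of each edge, require
\begin{align*}
 f_i(v)=\mathbf 1[v=s_i]+\sum_ug_i(u,v)=\mathbf 1[v=t_i]+\sum_ug_i(v,u)\le x_v,
\end{align*}
and write $\ell(f_i)=\sum_v\ell_vf_i(v)$. This program has polynomial size, and every path solution induces a solution of it with the same cost. Conversely, each $g_i$ decomposes in polynomial time into polynomially many simple $s_i$--$t_i$ paths of total weight one and some cycles~\cite[Theorem~3.5]{AMO93}. Discarding the cycles increases no $f_i(v)$. So we assume that an LP solution is given as an explicit list of paths.

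\section{The rounding algorithm}\label{sec:algorithm}

Fix a feasible solution $(x,f)$ and an integer $\lambda\ge2$. Put
\begin{align*}
 J=\lceil\log_2(2h)\rceil,\qquad K=\lceil\log_\lambda(2h)\rceil,\qquad
 \tau_j=\lambda^jB/h,\qquad L_i=2\ell(f_i).
\end{align*}
Then $1\le K\le J$ and $\lambda^K\ge2h$. Number the requests so that $L_1\le\dots\le L_h$.

\subsection{Short paths and balls}

\begin{definition}[Short paths and height]
A path $P\in\mathcal P_i$ is \emph{short} if $f_{iP}>0$ and $\ell(P)\le L_i$. Let $P_i^*$ be a short path of least price. The \emph{height} $k_i$ of request $i$ is the least integer $k\ge0$ with $b(P_i^*)\le\tau_{k+1}$.
\end{definition}

\begin{lemma}[Short paths]\label{lem:short}
The short paths of request $i$ carry at least half of its flow, and $k_i\le K-1$.
\end{lemma}
\begin{proof}
The first claim is Markov's inequality; if $L_i=0$, every path with positive flow is short. It follows that $b(P_i^*)/2\le\sum_Pf_{iP}\,b(P)=\sum_vb_vf_i(v)\le B$. Hence $b(P_i^*)\le2B\le\tau_K$.
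\end{proof}

\begin{definition}[Rows and balls]
A \emph{row at level $j$} is a triple $a=(i,z,j)$ with $z\in\{s_i,t_i\}$ and $1\le j\le k_i$. Read the short paths of request $i$ starting from $z$. The \emph{ball} $A_a$ consists of the vertices $v$ that lie on some such path with total price at most $\tau_j$ strictly before $v$. Its \emph{expensive part} is
\begin{align*}
 X_a=\{v\in A_a:b_v>\tau_j\}.
\end{align*}
The row is \emph{heavy} if $x(X_a)\ge1/4$, and \emph{light} otherwise.
\end{definition}

\subsection{Main step}

Algorithm~\ref{alg:round} first buys a set $S$ that contains all terminals and meets $X_a$ for every heavy row $a$. Once $S$ is fixed, the \emph{core} of a row $a=(i,z,j)$ is
\begin{align*}
 C_a=\{v\in A_a: b_v\le\tau_j\ \text{ or }\ v\in S\}.
\end{align*}
The algorithm then selects rows called \emph{leaders}, whose cores are pairwise disjoint within each level, and assigns to each row a terminal $p(i,z,j)$, its \emph{hub}. We also set $p(i,z,0)=z$.

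\begin{definition}[Chains and weights]
The \emph{chain} of request $i$ is the sequence
\begin{align*}
 s_i=p(i,s_i,0),\ \dots,\ p(i,s_i,k_i),\ p(i,t_i,k_i),\ \dots,\ p(i,t_i,0)=t_i.
\end{align*}
Its \emph{links} are its $2k_i+1\le2K-1$ consecutive pairs. The \emph{weight} $w(z)$ of a terminal $z$ is $\tau_0$ plus the sum of $\tau_j$ over all leaders of the form $(i,z,j)$. Weights are used only in the analysis.
\end{definition}

\begin{algorithm}[ht]
\small
\caption{Round: buy a hitting set, then a greedy spanner of the chains}\label{alg:round}
$S\gets$ the set of terminals\;
\While{some heavy row $a$ has $X_a\cap S=\varnothing$}{
 Let $m_v$ be the number of such rows $a$ with $v\in X_a$\;
 Add to $S$ a vertex $v$ with $m_v>0$ that minimizes $b_v/m_v$\;
}
$F\gets S$;\quad $H\gets$ the edgeless graph on the terminals\;
\For{$i=1,\dots,h$}{
 \ForEach{row $a=(i,z,j)$ of request $i$}{
  \lIf{$C_a$ meets the core of a leader $(i',z',j)$}{$p(i,z,j)\gets z'$}
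  \lElse{make $a$ a leader and set $p(i,z,j)\gets z$}
 }
 \ForEach{link $uv$ of the chain of request $i$}{
  \If{$H$ has no $u$--$v$ path with fewer than $2K$ edges}{
   Add the edge $uv$ to $H$, and add the walk of Lemma~\ref{lem:links} to $F$\;
  }
 }
}
Route each request on a path of least length inside $F$\;
\end{algorithm}

\begin{lemma}[Realizing a link]\label{lem:links}
For each link $uv$ of request $i$ there is a $u$--$v$ walk $Q$ in $G$ with
\begin{align*}
 \ell(Q)\le5L_i,\qquad b(Q\setminus S)\le5\lambda\min\{w(u),w(v)\}.
\end{align*}
\end{lemma}
\begin{proof}
We first join $z$ to $p(i,z,j)$ by a walk, called an \emph{arm}, of length at most $2L_i$ and price at most $3\tau_j$ outside $S$. If $j=0$ or $(i,z,j)$ is a leader, take the one-vertex walk $z$; here $z\in S$ and $\ell_z\le\ell(P_i^*)\le L_i$. Otherwise the row shares a core vertex $y$ with a leader $(i',z',j)$, where $z'$ is its hub and $i'\le i$. Follow the prefix from $z$ to $y$ that puts $y$ in the first ball, and then the corresponding prefix from $z'$ to $y$ in reverse. The length is at most $L_i+L_{i'}\le2L_i$. Each prefix costs at most $\tau_j$ before $y$, and $y$ either lies in $S$ or costs at most $\tau_j$.

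Realize a link between levels $j$ and $j+1$ by its two arms, which meet at $z$. Their length is at most $4L_i$, and their price outside $S$ is at most $3\tau_j+3\tau_{j+1}\le5\lambda\tau_j$. Realize the top link, with $j=k_i$, by its two arms and $P_i^*$. Their length is at most $5L_i$, and their price outside $S$ is at most $6\tau_j+\tau_{j+1}\le5\lambda\tau_j$. In both cases each end of the link is a hub of level at least $j$, so it has weight at least $\tau_j$.
\end{proof}

\section{A hitting set that pays for the leaders}\label{sec:weight}

We now bound the total weight. Light leaders are paid for by the LP, and heavy leaders by $S$.

\begin{lemma}[Mass of a light core]\label{lem:light}
Every light row $a=(i,z,j)$ satisfies $\sum_{v\in C_a}b_vx_v\ge\tau_j/4$.
\end{lemma}
\begin{proof}
The paths of request $i$ that meet $X_a$ carry flow at most $x(X_a)<1/4$. By Lemma~\ref{lem:short}, the short paths that avoid $X_a$ therefore carry at least $1/4$. Let $P$ be one of them. Since $j\le k_i$, we have $b(P)\ge b(P_i^*)>\tau_j$. The shortest prefix of $P$ from $z$ with price above $\tau_j$ lies in $A_a$ and avoids $X_a$, so it lies in $C_a$. Thus $b(P\cap C_a)>\tau_j$, and
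\begin{align*}
 \sum_{v\in C_a}b_vx_v\ge\sum_{v\in C_a}b_vf_i(v)=\sum_Pf_{iP}\,b(P\cap C_a)\ge\tau_j/4.&\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Price of the hitting set]\label{lem:hitting}
We have $b(S)\le13JB$.
\end{lemma}
\begin{proof}
Each terminal $z$ has $x_z=1$, so the terminals cost at most $B$. When $m$ heavy rows remain unhit, $\sum_vx_vm_v\ge m/4$, whereas $\sum_vx_vb_v=B$. The chosen vertex therefore satisfies
\begin{align*}
 b_v\le4B\,\frac{m_v}{m}\le4B\left(\frac1m+\frac1{m-1}+\dots+\frac1{m-m_v+1}\right).
\end{align*}
There are at most $2hK\le4^J$ rows, so these prices sum to at most $4B(1+\ln4^J)\le12JB$.
\end{proof}

\begin{lemma}[Total weight]\label{lem:weight}
We have $\sum_zw(z)\le30JB$.
\end{lemma}
\begin{proof}
The terms $\tau_0$ contribute at most $2h\tau_0=2B$. Leaders of the same level $j$ have disjoint cores. By Lemma~\ref{lem:light}, the light ones contribute at most $4B$ at each of the levels $1,\dots,K-1$. The core of each heavy one contains a vertex $v\in S$ with $b_v>\tau_j$, and these vertices are distinct within the level. Since $\lambda\ge2$, the heavy leaders of all levels contribute at most
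\begin{align*}
 \sum_{v\in S}\ \sum_{1\le j<K:\ \tau_j<b_v}\tau_j\le2b(S)\le26JB.
\end{align*}
Finally, $2+4(K-1)+26J\le30J$.
\end{proof}

\section{Buying through girth, and rental along the chains}\label{sec:bounds}

\begin{lemma}[Low degree]\label{lem:degree}
Every nonempty subgraph of $H$ has a vertex of degree at most $\lambda$.
\end{lemma}
\begin{proof}
The graph $H$ has no cycle with at most $2K$ edges, loops and parallel edges included: the last edge of such a cycle would have been rejected. Suppose a subgraph has minimum degree at least $\lambda+1$. From any one of its vertices there are more than $\lambda^K\ge2h\ge|V(H)|$ nonbacktracking walks with $K$ edges, so two of them end at the same vertex. In a forest, a nonbacktracking walk is determined by its ends. Hence the union of these two walks contains a cycle, and it has at most $2K$ edges, a contradiction.
\end{proof}

\begin{theorem}[Rounding with parameter $\lambda$]\label{thm:parameterized}
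The set $F$ built by Algorithm~\ref{alg:round} satisfies
\begin{align*}
 b(F)\le154\,\lambda^2J\,B,\qquad d_F(s_i,t_i)\le40K^2\,\ell(f_i)\quad(1\le i\le h).
\end{align*}
\end{theorem}
\begin{proof}
For buying, use Lemma~\ref{lem:degree} to delete the vertices of $H$ one at a time, each with at most $\lambda$ remaining edges, and charge these edges to it. By Lemma~\ref{lem:links}, the walk of an edge charged to $z$ costs at most $5\lambda w(z)$ outside $S$. Lemmas~\ref{lem:hitting} and~\ref{lem:weight} give
\begin{align*}
 b(F)\le b(S)+5\lambda^2\sum_zw(z)\le13JB+150\lambda^2JB\le154\lambda^2JB.
\end{align*}

For rental, consider $H$ just after request $i$ is processed. Each of the at most $2K-1$ links of its chain is spanned by a path of at most $2K-1$ edges of $H$. Every edge of $H$ comes from a request $i'\le i$, so it is realized in $F$ by a walk of length at most $5L_{i'}\le5L_i$. Concatenation gives an $s_i$--$t_i$ walk in $F$ of length at most $20K^2L_i=40K^2\ell(f_i)$. If no edge is used, then $s_i=t_i\in S$ and the one-vertex route has length at most $L_i$.
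\end{proof}

The argument never divides by $B$ or $L_i$, so it covers the cases in which they vanish.

\section{Parameter choice and running time}\label{sec:parameters}

\begin{theorem}[Separate budgets]\label{thm:optimized}
Any feasible rational solution of the natural affine LP can be rounded, deterministically and in polynomial time, to a set $F$ with
\begin{align*}
 b(F)\le\gamma B,\qquad\sum_{i=1}^h\delta_i\,d_F(s_i,t_i)\le\gamma R,
\end{align*}
where $\gamma=O(\log^2h/(\log\log h)^2)$ for $h\ge3$ and $\gamma=O(1)$ for $h\le2$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:parameterized} with $\lambda=1+\lfloor J^{1/3}\rfloor$, so that $J^{1/3}<\lambda\le2J^{1/3}$. Multiply its length bounds by $\delta_i$ and sum. For $h\le2$, both factors are constants. For $h\ge3$,
\begin{align*}
 \lambda^2J\le4J^{5/3},\qquad K\le1+\frac{3J}{\log_2J},
\end{align*}
so both factors are $O(J^2/\log^2J)=O(\log^2h/(\log\log h)^2)$.

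The integers $J$, $\lambda$, and $K$ are found by comparing integer powers, and the scales are rationals of polynomial size. There are at most $2hK$ rows, and each ball is computed by scanning the listed paths. The hitting-set loop runs at most once per row. The remaining work consists of set intersections, at most $2hK$ breadth-first searches in $H$, and $h$ shortest-path computations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Subdivide the edges and solve the LP as in Section~\ref{sec:model}. Apply Theorem~\ref{thm:optimized} to the optimal solution, route each request on a shortest path inside $F$, and undo the subdivision. The resulting routing costs at most $\gamma(B+R)$. Since $B+R$ is the LP optimum, which is at most the integral optimum, $\gamma$ bounds both the integrality gap and the approximation ratio.
\end{proof}

\section*{AI Acknowledgement}
The proof and the text of this paper were produced by Claude, an AI model. They have not been checked in a proof assistant.

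\begin{thebibliography}{ADDJS93}
\small

\bibitem[AAB04]{AAB04}
B.~Awerbuch, Y.~Azar, and Y.~Bartal.
On-line generalized Steiner problem.
\emph{Theoretical Computer Science}, 324, 2004.

\bibitem[ADDJS93]{ADDJS93}
I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares.
On sparse spanners of weighted graphs.
\emph{Discrete \& Computational Geometry}, 9, 1993.

\bibitem[AMO93]{AMO93}
R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin.
\emph{Network Flows: Theory, Algorithms, and Applications}.
Prentice Hall, 1993.

\bibitem[BC97]{BC97}
P.~Berman and C.~Coulston.
On-line algorithms for Steiner tree problems.
In \emph{STOC}, 1997.

\bibitem[BEV24]{BEV24}
S.~Borst, M.~Eli\'a\v{s}, and M.~Venzin.
Stronger adversaries grow cheaper forests: online node-weighted Steiner problems.
arXiv:2410.18542, 2024.

\bibitem[CHKS10]{CHKS10}
C.~Chekuri, M.~Hajiaghayi, G.~Kortsarz, and M.~R. Salavatipour.
Approximation algorithms for nonuniform buy-at-bulk network design.
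\emph{SIAM Journal on Computing}, 39(5):1772--1798, 2010.

\bibitem[Chv79]{Chv79}
V.~Chv\'atal.
A greedy heuristic for the set-covering problem.
\emph{Mathematics of Operations Research}, 4(3), 1979.

\bibitem[CJ24]{CJ24}
C.~Chekuri and R.~Jain.
Approximation algorithms for hop constrained and buy-at-bulk network design via hop constrained oblivious routing.
In \emph{ESA}, 2024.

\bibitem[CK05]{CK05}
M.~Charikar and A.~Karagiozova.
On non-uniform multicommodity buy-at-bulk network design.
In \emph{STOC}, 2005.

\bibitem[GH26]{GH26}
I.~Gholami and M.~Hajiaghayi.
Nonuniform buy-at-bulk network design: Improved approximation and LP integrality gap.
arXiv:2611.06894, November 2026.

\bibitem[GRTU17]{GRTU17}
A.~Gupta, R.~Ravi, K.~Talwar, and S.~W. Umboh.
LAST but not least: Online spanners for buy-at-bulk.
In \emph{SODA}, 2017. arXiv:1611.00052.

\bibitem[HLP13]{HLP13}
M.~Hajiaghayi, V.~Liaghat, and D.~Panigrahi.
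Online node-weighted Steiner forest and extensions via disk paintings.
In \emph{FOCS}, 2013.

\bibitem[KN11]{KN11}
G.~Kortsarz and Z.~Nutov.
Approximating some network design problems with node costs.
\emph{Theoretical Computer Science}, 412, 2011.

\bibitem[KR95]{KR95}
P.~Klein and R.~Ravi.
A nearly best-possible approximation algorithm for node-weighted Steiner trees.
\emph{Journal of Algorithms}, 19(1), 1995.

\bibitem[LV92]{LV92}
J.-H. Lin and J.~S. Vitter.
$\varepsilon$-approximations with minimum packing constraint violation.
In \emph{STOC}, 1992.

\bibitem[STA97]{STA97}
D.~B. Shmoys, \'E.~Tardos, and K.~Aardal.
Approximation algorithms for facility location problems.
In \emph{STOC}, 1997.

\end{thebibliography}

\end{document}
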